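\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Dpin}{\Delta_{\mathrm{pin}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}

\title[A Short Proof for Pinned Distances]{A Short Proof of the Pinned Distance Theorem in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Murphy, Petridis, Pham, Rudnev and Stevens proved that a set $A\subseteq\F_p^2$ with $|A|\geq p^{5/4}$ determines a positive proportion of all distances from one of its points, and almost all distances from almost every point if $|A|/p^{5/4}\to\infty$. We give a short, self-contained proof. It also yields their bounds for smaller sets, for arbitrary fields and for isosceles triangles. No incidence theorem is quoted. The argument consists of double counting and one fact about line arrangements, which we prove by interpolation and a one-variable Wronskian.
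\end{abstract}

\maketitle

\section{Introduction}

The distance problems of Erd\H{o}s \cite{Erdos} and Falconer \cite{Falconer} ask how the size of a planar set controls the size of its set of distances. Over a field $\F$ one uses the distance
\[
d(x,y):=(x_1-y_1)^2+(x_2-y_2)^2 .
\]
In the \emph{pinned} version one endpoint is held fixed. For a finite nonempty set $A\subseteq\F^2$, the quantities of interest are
\[
\Delta(A;x):=|\{d(x,a)\colon a\in A\}|,\qquad \Dpin(A):=\max_{x\in A}\Delta(A;x).
\]

Iosevich and Rudnev \cite{IR} asked how large $A\subseteq\F_q^2$ must be to determine a positive proportion of the $q$ distances, and obtained the exponent $3/2$. Chapman et al.\ \cite{CEHIK} and Bennett et al.\ \cite{BHIPR} lowered it to $4/3$, and Hanson, Lund and Roche-Newton \cite{HLR} reached $4/3$ for pinned distances. Subfields obstruct further progress over general $\F_q$ \cite{MP}. For small sets, Bourgain, Katz and Tao \cite{BKT} were the first to beat the bound $|A|^{1/2}$ over $\F_p$; explicit exponents followed in, for example, \cite{SdZ,LP}.

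Murphy, Petridis, Pham, Rudnev and Stevens \cite{MPPRS} obtained the pinned threshold $p^{5/4}$ over $\F_p$ and the exponent $2/3$ for small sets in any field. Their proof passes to projective three-space by the Blaschke--Gr\"unwald kinematic mapping. It then applies a restricted form of Rudnev's point-plane theorem \cite{Rudnev}, which rests on the ruled surface arguments of Guth and Katz \cite{GK}. A structural decomposition deals with families of concentric circles and parallel lines. Pham, Shen and Xue \cite{PSX} treated the split quadratic form in explicit coordinates, keeping both the point-plane theorem and the decomposition.

Lewko \cite{Lewko} recently proved a Szemer\'edi--Trotter theorem over arbitrary fields; Miao and Xie \cite{MX} did so independently over $\F_p$. Applied to bisectors, it gives the exponent $2/3$ at once, but only the threshold $p^{3/2}$. An observation of Pham, recorded in \cite{Ham}, combines it with \cite{MPPRS} and other earlier work to get the exponent $4/5$ when $p\equiv3\pmod 4$ and $|A|\leq p^{5/4}$. By a much longer argument, Pham, Shen, Tran and Xue \cite{PSTX} showed that more than $p$ points of $\F_p^2$ determine $\gg p/\log^2p$ distances. That result is unpinned and does not give a positive proportion.

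This paper reproves the theorems of \cite{MPPRS} from first principles, without leaving the plane. The contribution is the proof; we claim no new exponent.

Throughout, $p$ is the characteristic of $\F$, with $p=\infty$ and $1/p=0$ in characteristic zero. The constants in $\ll$, $\gg$ and $O(\cdot)$ are absolute. A line is \emph{isotropic} if all distances between its points vanish.

\section{Results and discussion of techniques}

\subsection{Main results}
The following three statements contain Theorems 1--3 of \cite{MPPRS}. We begin with large sets.

\begin{thm}[Pinned Erd\H{o}s--Falconer over $\F_p$]\label{thm:large}
If $A\subseteq\F_p^2$ and $|A|\geq p^{5/4}$, then $\Dpin(A)\gg p$.

Furthermore, let $0<\varepsilon<1$ and let $\omega(p)\to\infty$. If $p>p_0(\varepsilon,\omega)$ and $|A|>\omega(p)p^{5/4}$, then $\Delta(A;x)>(1-2\varepsilon)p$ for at least $(1-\varepsilon)|A|$ points $x\in A$.
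\end{thm}

The other two concern sets below this threshold.

\begin{thm}[Pinned distances over $\F_p$]\label{thm:medium}
If $A\subseteq\F_p^2$ and $p<|A|\leq p^{5/4}$, then $\Dpin(A)\gg|A|^{4/3}p^{-2/3}$.
\end{thm}

\begin{thm}[Pinned distances over $\F$]\label{thm:small}
If a finite nonempty set $A\subseteq\F^2$ does not lie on an isotropic line, then $\Dpin(A)\gg\min(|A|^{2/3},p)$.
\end{thm}

\subsection{Discussion of techniques}
All three results come from counting isosceles triangles. Put
\[
\T^*(A):=|\{(x,a,a')\in A^3\colon d(x,a)=d(x,a'),\ d(a,a')\neq0\}|.
\]

\begin{thm}\label{thm:triangles}
Every finite $A\subseteq\F^2$ satisfies
\begin{equation}\label{eq:general}
\T^*(A)\ll|A|^{7/3}+\frac{|A|^3}{p}.
\end{equation}
If $\F=\F_p$, then also
\begin{equation}\label{eq:prime}
\T^*(A)=\frac{|A|^3}{p}+O\left(p^{2/3}|A|^{5/3}+p^{1/4}|A|^2+p^{-1/2}|A|^{5/2}\right).
\end{equation}
\end{thm}

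For $|A|\leq p^{3/2}$ the last term of each estimate can be dropped. This recovers \cite[Theorem 4]{MPPRS}, which assumes $|A|\leq p^{4/3}$.

We keep the outer frame of \cite{MPPRS}. Triangles are controlled by the \emph{bisector energy} of Lund, Sheffer and de Zeeuw \cite{LSZ}, and the energy by the number of pairs of segments of equal length, which is in turn controlled by triangles. The steps inside this frame change as follows.

First, we discard the triangles whose two base vertices lie on a common rich circle or line. There are only $O(|A|^2)$ of them. This short count replaces the structural decomposition, the pruning lemmas and the restricted incidences of \cite{MPPRS}. Isotropic lines are handled by cutting $A$ into two parts.

Second, we attach to each segment the axes that reflect it onto another segment. A double count shows that these axes cross in few points on average. A Dirac-type bound for line arrangements, Proposition~\ref{prop:dirac}, then shows that there are few axes. This replaces the kinematic mapping and the point-plane theorem. The idea has a real precursor: Lund and Petridis \cite{LP} bounded the bisector energy in $\R^2$ using Beck's theorem \cite{Beck}, and the appendix of \cite{PRRW} derives the real point-plane bound from the same theorem.

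Third, we prove Proposition~\ref{prop:dirac} directly. The auxiliary polynomial, and its vanishing to high order at crossings, are due to Lewko \cite{Lewko}. In place of his factorisation argument and B\'ezout-type multiplicity lemma, we count zeros of a Wronskian on one line at a time. Minimal degree then gives a contradiction, as in the joints problem \cite{KSS,Quilodran}. Wronskians and minimal degree are also combined with Lewko's construction in \cite{PSTX}, for lines in three dimensions.

\section{Preliminaries}

All four theorems are trivial for $p=2$, so assume $p\neq2$. Fix a nonempty $A\subseteq\F^2$ and write $N=|A|$.

\subsection{Isotropic lines and circles}\label{sec:circles}
We work over the algebraic closure $\K$ of $\F$, in the coordinates $u=x_1+\sqrt{-1}\,x_2$ and $v=x_1-\sqrt{-1}\,x_2$. Then
\[
d\big((u,v),(u',v')\big)=(u-u')(v-v').
\]
The isotropic lines are the \emph{vertical} lines $u=\mathrm{const}$ and the \emph{horizontal} lines $v=\mathrm{const}$.

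A \emph{circle} is a set $\{x\in\K^2\colon d(z,x)=t\}$ with $z\in\K^2$ and $t\neq0$. A \emph{curve} is a line or a circle. Being a hyperbola with isotropic asymptotes, a circle determines its centre $z$, and it meets each isotropic line at most once. The equations of two circles differ by a polynomial of degree at most one, so two distinct curves share at most two points.

\subsection{Axial symmetries}
A non-isotropic line $\ell$ has an equation $v=\lambda u+\mu$ with $\lambda\neq0$. The reflection in $\ell$ is
\[
\sigma_\ell(u,v):=\big((v-\mu)/\lambda,\ \lambda u+\mu\big).
\]
This involution preserves $d$, fixes $\ell$ pointwise and exchanges horizontal with vertical lines. It moves every point by a multiple of $(1,-\lambda)$. A \emph{segment} is an ordered pair $(a,c)$ of points whose \emph{length} $d(a,c)$ is non-zero.

\begin{lem}\label{lem:reflections}\leavevmode
\begin{enumerate}[\rm(i)]
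\item If $d(a,a')\neq0$, the bisector $\{x\colon d(x,a)=d(x,a')\}$ is a non-isotropic line, and it is the only line $\ell$ with $\sigma_\ell a=a'$.
\item If $s$ is a segment and $\ell\neq\ell'$, then the pair $(s,\sigma_{\ell'}\sigma_\ell s)$ determines the point $\ell\cap\ell'$ of the projective plane.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $a=(u,v)$ and $a'=(u',v')$. The bisector is a line containing $(u',v)$ and $(u,v')$, so it is not isotropic. The equation $\sigma_\ell a=a'$ says exactly that $\ell$ contains these two points.

(ii) The map $\sigma_{\ell'}\sigma_\ell$ has the form $(u,v)\mapsto(\alpha u+\beta,\ \alpha^{-1}v+\gamma)$, where $\alpha=\lambda/\lambda'$ is the ratio of the slopes. The endpoints of $s$ have different $u$-coordinates, so their images determine this map. If $\alpha\neq1$, its unique fixed point is $\ell\cap\ell'$. If $\alpha=1$, it is a translation by a non-zero multiple of $(1,-\lambda)$, which determines the common slope of $\ell$ and $\ell'$.
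\end{proof}

\subsection{Incidence geometry}
We need one fact about lines. Over $\R$ it is a dual form of the weak Dirac conjecture, settled in \cite{Beck,ST}. We prove it in Section~\ref{sec:dirac}.

\begin{prop}\label{prop:dirac}
Let $\cL$ be a set of $k\geq1$ lines in the projective plane over $\K$, and let $m(z)$ be the number of them through the point $z$. If $m(z)\leq k/10$ for every $z$, then
\[
\sum_{z\colon m(z)\geq2}m(z)\gg k\min(k,p).
\]
\end{prop}

\subsection{Isosceles triangles}
For $E\subseteq A$ put
\[
\nu_{x,E}(t):=|\{a\in E\colon d(x,a)=t\}|,\qquad
\T(E):=\sum_{x\in A}\sum_{t\neq0}\nu_{x,E}(t)^2,\qquad \T:=\T(A).
\]
The pin $x$ always ranges over all of $A$.

Thus $\T(E)$ counts the triples $(x,a,a')\in A\times E^2$ with $d(x,a)=d(x,a')\neq0$. At most $N^2$ of them have $a=a'$. The others have $d(a,a')\neq0$, because a circle meets an isotropic line at most once. Conversely, if $d(a,a')\neq0$, only two points are at distance zero from both $a$ and $a'$. Hence
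\begin{equation}\label{eq:TT}
\T^*(A)=\T+O(N^2).
\end{equation}

\begin{lem}\label{lem:pin}
If $A$ does not lie on an isotropic line, then $\Dpin(A)\gg\min(N,N^3/\T)$.
\end{lem}

\begin{proof}
If an isotropic line contains at least $N/4$ points of $A$, their distances from any pin off that line are distinct. Otherwise each $x\in A$ is at non-zero distance from at least $N/2$ points of $A$. Cauchy--Schwarz gives $N^2/4\leq\Dpin(A)\sum_{t\neq0}\nu_{x,A}(t)^2$, and we sum over $x$.
\end{proof}

\section{Proof of Theorem~\ref{thm:small}}

\subsection{Discarding bases on rich circles and lines}
A curve is \emph{rich} if it contains at least $2\sqrt N$ points of $A$. A pair $(a,a')\in A^2$ is \emph{good} if $d(a,a')\neq0$ and no rich curve contains both points. Let $i_A(\ell):=|A\cap\ell|$, and let $b_E(\ell)$ be the number of good pairs in $E^2$ with bisector $\ell$. Note that $\sum_\ell b_E(\ell)\leq|E|^2$.

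\begin{lem}\label{lem:discard}
For every $E\subseteq A$,
\[
\T(E)\leq5N^2+\sum_\ell i_A(\ell)b_E(\ell).
\]
\end{lem}

\begin{proof}
We start with a standard count (compare \cite[Lemma 16]{MPPRS}). By inclusion-exclusion, any $n$ distinct rich curves satisfy
\[
2n\sqrt N\leq\sum_{j=1}^n|A\cap\gamma_j|\leq N+n(n-1).
\]
This is impossible for $n=\lceil\sqrt N\rceil$. So there are fewer than $\sqrt N$ rich curves, and $\sum_{\gamma\text{ rich}}|A\cap\gamma|\leq2N$.

The sum in the lemma counts every triple of $\T(E)$ in which $(a,a')$ is good, and at most $N^2$ triples have $a=a'$. In each remaining triple, $a$ and $a'$ are distinct points of a rich curve $\gamma$. Fix $\gamma$ and $a$, in at most $2N$ ways. The point $a'$ lies on $\gamma$ and on the circle through $a$ centred at $x$. For at most one $x$ these curves coincide, leaving at most $N$ choices of $a'$. For every other $x$ there is at most one choice. Hence at most $2N\cdot2N$ triples remain.
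\end{proof}

\subsection{Bounding the bisector energy}
Call $E\subseteq A$ \emph{thin} if it has at most $\sqrt N$ points on every vertical line, or at most $\sqrt N$ points on every horizontal line. There is a partition
\begin{equation}\label{eq:split}
A=E_1\sqcup E_2\qquad\text{with $E_1$ and $E_2$ thin.}
\end{equation}
Indeed, let $E_1$ consist of the points of $A$ on horizontal lines that contain more than $\sqrt N$ points of $A$. There are fewer than $\sqrt N$ such lines, and a vertical line meets each of them once.

\begin{prop}\label{prop:energy}
If $E\subseteq A$ is thin, then
\[
\B(E):=\sum_\ell b_E(\ell)^2\ll N^{5/2}+N^{3/2}\T^{1/2}+\frac{N\T}{p}.
\]
\end{prop}

\begin{proof}
By symmetry, assume that $E$ has at most $\sqrt N$ points on every vertical line. For $s=(a,c)\in E^2$, let $\cL_s$ be the set of lines $\ell$ for which $(a,\sigma_\ell a)$ and $(c,\sigma_\ell c)$ are both good pairs in $E^2$. Lemma~\ref{lem:reflections}(i) gives $\B(E)=\sum_{s\in E^2}|\cL_s|$. It also shows that a line $\ell\in\cL_s$ is determined by either of the pairs $(a,\sigma_\ell a)$ and $(c,\sigma_\ell c)$.

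Suppose that $d(a,c)=0$ and $\ell\in\cL_s$. Then either $a,c$ or $\sigma_\ell a,\sigma_\ell c$ lie on a common vertical line. Each of the at most $N^2$ choices of $(a,\sigma_\ell a)$ therefore leaves at most $2\sqrt N$ choices of $c$. Writing $S$ for the set of segments in $E^2$, we obtain
\begin{equation}\label{eq:degrees}
\B(E)\leq2N^{5/2}+\sum_{s\in S}|\cL_s|.
\end{equation}
For $s\in S$ and a point $z$ of the projective plane, let $m_s(z)$ be the number of lines of $\cL_s$ through $z$. Put
\[
J_s:=\sum_{z\colon m_s(z)\geq2}m_s(z).
\]

\begin{claim}\label{claim:concurrent}
We have $m_s(z)\leq2\sqrt N$ for all $s\in S$ and all $z$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:concurrent}]
Let $s=(a,c)$, and let $\ell$ range over the lines of $\cL_s$ through $z$. If $z$ is at infinity, the points $\sigma_\ell a$ lie on one line through $a$. If $z$ is finite and $d(z,a)\neq0$, they lie on the circle through $a$ centred at $z$. In either case the curve is not rich, since the pairs $(a,\sigma_\ell a)$ are good, and the bound follows. The same argument applies if $d(z,c)\neq0$.

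Finally, let $d(z,a)=d(z,c)=0$. Since $d(a,c)\neq0$, one endpoint of $s$ lies on the horizontal line through $z$. Its reflections lie on the vertical line through $z$, which contains at most $\sqrt N$ points of $E$.
\end{proof}

\begin{claim}\label{claim:crossings}
We have $\sum_{s\in S}J_s\leq4N\T$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:crossings}]
Let $G_z$ be the graph on $S$ that joins $s$ to $\sigma_\ell s$ whenever $z\in\ell\in\cL_s$. It is simple and undirected, and $s$ has degree $m_s(z)$. Let $n_s(z)$ count the vertices $s'\neq s$ that have a common neighbour with $s$ in $G_z$. Such an $s'$ has the same length as $s$, and by Lemma~\ref{lem:reflections}(ii) the pair $(s,s')$ determines $z$. Counting pairs of segments of equal length and applying Cauchy--Schwarz gives
\begin{equation}\label{eq:second}
\sum_z\sum_{s\in S}n_s(z)\leq\sum_{t\neq0}\Big(\sum_{x\in A}\nu_{x,A}(t)\Big)^2\leq N\T.
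\end{equation}

Now fix $z$. Take each edge of $G_z$ that has an endpoint of degree at least $2$, and charge it to its endpoint of smaller degree, breaking ties arbitrarily. A vertex $s$ that receives a charge has a neighbour of some degree $m\geq\max(m_s(z),2)$, so
\[
n_s(z)\geq m-1\geq m_s(z)/2.
\]
As $s$ receives at most $m_s(z)$ charges, at most $2\sum_sn_s(z)$ edges are charged. The sum of those degrees which are at least $2$ counts only charged edges, each at most twice. It is therefore at most $4\sum_sn_s(z)$. Sum over $z$ and use \eqref{eq:second}.
\end{proof}

If $|\cL_s|\geq20\sqrt N$, then Claim~\ref{claim:concurrent} lets us apply Proposition~\ref{prop:dirac}, which gives $J_s\gg|\cL_s|\min(|\cL_s|,p)$. So every $s\in S$ satisfies
\[
|\cL_s|\ll\sqrt N+J_s^{1/2}+J_s/p.
\]
Insert this in \eqref{eq:degrees}. Since $|S|\leq N^2$, Cauchy--Schwarz and Claim~\ref{claim:crossings} finish the proof.
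\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:small}}
Two points lie on one line, so $\sum_{\ell\colon i_A(\ell)\geq2}i_A(\ell)^2\leq2N^2$. The lines with $i_A(\ell)\leq1$ contribute at most $N^2$ to the sum in Lemma~\ref{lem:discard}. By Cauchy--Schwarz,
\[
\T(E)\ll N^2+N\B(E)^{1/2}.
\]
For the partition \eqref{eq:split} we have $\T\leq2\T(E_1)+2\T(E_2)$. Proposition~\ref{prop:energy} now yields
\[
\T\ll N^{9/4}+N^{7/4}\T^{1/4}+p^{-1/2}N^{3/2}\T^{1/2},
\]
whence $\T\ll N^{7/3}+N^3/p$. With \eqref{eq:TT} this proves \eqref{eq:general}, and with Lemma~\ref{lem:pin} it proves Theorem~\ref{thm:small}.\qed

\section{Conclusion of the proof of Theorem~\ref{thm:triangles} and proofs of Theorems~\ref{thm:large} and~\ref{thm:medium}}

\subsection{The balanced count of triangles}
Let $\F=\F_p$. For $E\subseteq A$ define
\[
\V(E):=\sum_{x\in A}\sum_{t\in\F_p\setminus\{0\}}\Big(\nu_{x,E}(t)-\frac{|E|}{p}\Big)^2,\qquad \V:=\V(A).
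\]
The inner sum equals
\[
\sum_{t\neq0}\nu_{x,E}(t)^2-\frac{|E|^2}{p}+\frac{2|E|\nu_{x,E}(0)}{p}-\frac{|E|^2}{p^2}.
\]
Since $\nu_{x,E}(0)\leq2p$ and $|E|\leq p^2$, it follows that
\begin{equation}\label{eq:VT}
\V(E)=\T(E)-\frac{N|E|^2}{p}+O(N^2).
\end{equation}

The bisectors counted by $b_E$ are among the $p^2+p$ lines defined over $\F_p$. Summing over these lines, $\sum_\ell i_A(\ell)=(p+1)N$ and $\sum_\ell i_A(\ell)^2=N^2+pN$. Therefore
\[
\sum_\ell\Big(i_A(\ell)-\frac Np\Big)^2=pN-\frac{N^2}{p}\leq pN.
\]
Now \eqref{eq:VT}, Lemma~\ref{lem:discard} and the bound $\sum_\ell b_E(\ell)\leq|E|^2$ give
\[
\V(E)\leq O(N^2)+\sum_\ell\Big(i_A(\ell)-\frac Np\Big)b_E(\ell)\leq O(N^2)+\big(pN\B(E)\big)^{1/2}.
\]
For the partition \eqref{eq:split} we have $\V\leq2\V(E_1)+2\V(E_2)$. By Proposition~\ref{prop:energy},
\[
\V\ll N^2+p^{1/2}N^{7/4}+p^{1/2}N^{5/4}\T^{1/4}+N\T^{1/2}.
\]
Substituting $\T\ll\V+N^3/p+N^2$ from \eqref{eq:VT}, we get
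\[
\V\ll p^{1/2}N^{7/4}+p^{1/4}N^2+p^{-1/2}N^{5/2}+p^{1/2}N^{5/4}\V^{1/4}+N\V^{1/2}.
\]
Since $N\leq p^2$, we have $p^{1/2}N^{7/4}\leq p^{2/3}N^{5/3}$. Solving for $\V$ gives
\begin{equation}\label{eq:V}
\V\ll p^{2/3}N^{5/3}+p^{1/4}N^2+p^{-1/2}N^{5/2}.
\end{equation}
Together with \eqref{eq:TT} and \eqref{eq:VT}, this proves \eqref{eq:prime} and completes Theorem~\ref{thm:triangles}.\qed

\subsection{Proofs of Theorems~\ref{thm:large} and~\ref{thm:medium}}
In both theorems $N>p$, so $A$ is not collinear and Lemma~\ref{lem:pin} applies.

If $N\leq p^{5/4}$, then \eqref{eq:VT} and \eqref{eq:V} give $\T\ll p^{2/3}N^{5/3}$. Theorem~\ref{thm:medium} follows.

If $\eta:=p^{5/4}/N\leq1$, then \eqref{eq:V} gives $\V\ll\eta^{1/2}N^3/p$. Hence $\T\ll N^3/p$ and $\Dpin(A)\gg p$. Moreover, a distance missed by a pin $x\in A$ is non-zero, so it contributes $N^2/p^2$ to $\V$. Thus
\[
\sum_{x\in A}\big(p-\Delta(A;x)\big)\leq\frac{p^2\V}{N^2}\ll\eta^{1/2}pN.
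\]
The number of pins with $\Delta(A;x)\leq(1-2\varepsilon)p$ is therefore $O(\eta^{1/2}N/\varepsilon)$. This is at most $\varepsilon N$ when $\eta<1/\omega(p)$ and $p$ is large, proving Theorem~\ref{thm:large}.\qed

\section{Proof of Proposition~\ref{prop:dirac}}\label{sec:dirac}

Put $q=\min(k,p)$, and call $z$ a \emph{crossing} if $m(z)\geq2$. The sum to be estimated counts incidences between lines and crossings. It suffices to show that at least half of the lines contain more than $q/100$ crossings.

Suppose not. Keep $n\geq k/2$ lines with at most $q/100$ crossings each, and from now on define $m(z)$ and crossings using only these lines. Then $m(z)\leq n/5$ for all $z$. In particular $n\geq5$, so every line has a crossing. This forces $q\geq100$ and $n\geq50$.

As $\K$ is infinite, we may choose affine coordinates in which the lines are $y=\lambda_ix+\mu_i$, for $1\leq i\leq n$, with distinct slopes $\lambda_i$. Set
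\[
D:=\lfloor q/10\rfloor,\qquad e:=\lfloor20n/q\rfloor.
\]
Then $D<p$, $D\leq n/5$, $e<n$ and $(e+1)(D+2)>2n$.

\subsection{The auxiliary polynomial}
Consider polynomials $F\in\K[x,y,w]$ of total degree at most $D$ in $x,y$, and of degree at most $e$ in $w$, such that
\begin{equation}\label{eq:vanish}
F(x,\lambda_ix+\mu_i,\lambda_i)=0\quad\text{in }\K[x],\qquad1\leq i\leq n.
\end{equation}
These are at most $n(D+1)$ linear conditions on $(e+1)\binom{D+2}2>n(D+1)$ coefficients, so a non-zero solution exists. Choose one whose degree in $y$ is least.

This degree is positive, since otherwise $F$ would be divisible by all $n>e$ factors $w-\lambda_i$. As $D<p$, the partial derivative $F_y$ is non-zero. We will show that $F_y$ also satisfies \eqref{eq:vanish}, contradicting minimality.

Fix one of the lines, $y=\lambda x+\mu$, and put
\[
f(x):=F_w(x,\lambda x+\mu,\lambda),\qquad g(x):=F_y(x,\lambda x+\mu,\lambda).
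\]
Then $\deg f\leq D$ and $\deg g\leq D-1$. We must prove that $g=0$.

\subsection{Vanishing at the crossings}
Let $(x_j,y_j)$ be the crossings on this line, and let $m_j$ be the number of lines through $(x_j,y_j)$. The $x_j$ are distinct, and $\sum_j(m_j-1)=n-1$. Put $r_j:=\max(m_j-e-1,0)$. Then
\begin{equation}\label{eq:orders}
r_j\leq\frac n5,\qquad \sum_jr_j\geq n-1-\frac{eq}{100}\geq\frac{4n}5-1>\frac{3n}5.
\end{equation}

Fix $j$ with $r_j>0$. Following Lewko, expand
\[
\Phi(t,w):=F(x_j+t,\,y_j+tw,\,w)
\]
in powers of $t$. The coefficient of $t^l$ has degree at most $e+l$ in $w$. By \eqref{eq:vanish}, it vanishes at the $m_j$ slopes of the lines through $(x_j,y_j)$. It is therefore zero for $l<m_j-e=r_j+1$.

Hence $t^{r_j+1}$ divides $\Phi$, and so it divides $\Phi_w=(F_w+tF_y)(x_j+t,y_j+tw,w)$. Setting $w=\lambda$ and $t=x-x_j$, we find that $(x-x_j)^{r_j+1}$ divides
\[
h_j:=f+(x-x_j)g.
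\]
Thus $(x-x_j)^{r_j}$ divides both $h_j$ and $h_j'$. This last statement is trivially true when $r_j=0$ as well.

\subsection{Conclusion of the proof}
The Wronskian
\[
W:=h_j'g-h_jg'=f'g-fg'+g^2
\]
does not depend on $j$, so it is divisible by $\prod_j(x-x_j)^{r_j}$. Since $\deg W\leq2D\leq2n/5$, the bound \eqref{eq:orders} forces $W=0$.

Suppose that $g\neq0$. The rational function $(f+xg)/g$ has derivative $W/g^2=0$. Write it as $P/Q$ in lowest terms. Then $P'Q=PQ'$, so $P\mid P'$ and $Q\mid Q'$, that is, $P'=Q'=0$. Both degrees are at most $D<p$, so $P/Q$ is a constant $\xi$.

Consequently $h_j=(\xi-x_j)g$ for every $j$, and $(x-x_j)^{r_j}$ divides $g$ for all $j$ with at most one exception. By \eqref{eq:orders}, $g$ has more than $2n/5\geq D$ zeros counted with multiplicity, which is impossible. Hence $g=0$, as required.\qed

\begin{thebibliography}{99}

\bibitem{Beck} J. Beck, \emph{On the lattice property of the plane and some problems of Dirac, Motzkin and Erd\H{o}s in combinatorial geometry}, Combinatorica 3 (1983), 281--297.

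\bibitem{BHIPR} M. Bennett, D. Hart, A. Iosevich, J. Pakianathan and M. Rudnev, \emph{Group actions and geometric combinatorics in $\F_q^d$}, Forum Math. 29 (2017), 91--110.

\bibitem{BKT} J. Bourgain, N. Katz and T. Tao, \emph{A sum-product estimate in finite fields, and applications}, Geom. Funct. Anal. 14 (2004), 27--57.

\bibitem{CEHIK} J. Chapman, M. B. Erdo\u{g}an, D. Hart, A. Iosevich and D. Koh, \emph{Pinned distance sets, $k$-simplices, Wolff's exponent in finite fields and sum-product estimates}, Math. Z. 271 (2012), 63--93.

\bibitem{Erdos} P. Erd\H{o}s, \emph{On sets of distances of $n$ points}, Amer. Math. Monthly 53 (1946), 248--250.

\bibitem{Falconer} K. J. Falconer, \emph{On the Hausdorff dimensions of distance sets}, Mathematika 32 (1985), 206--212.

\bibitem{GK} L. Guth and N. H. Katz, \emph{On the Erd\H{o}s distinct distances problem in the plane}, Ann. of Math. 181 (2015), 155--190.

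\bibitem{HLR} B. Hanson, B. Lund and O. Roche-Newton, \emph{On distinct perpendicular bisectors and pinned distances in finite fields}, Finite Fields Appl. 37 (2016), 240--264.

\bibitem{IR} A. Iosevich and M. Rudnev, \emph{Erd\H{o}s distance problem in vector spaces over finite fields}, Trans. Amer. Math. Soc. 359 (2007), 6127--6142.

\bibitem{KSS} H. Kaplan, M. Sharir and E. Shustin, \emph{On lines and joints}, Discrete Comput. Geom. 44 (2010), 838--843.

\bibitem{Ham} Le Quang-Ham, \emph{A planar algebraic Zarankiewicz theorem over prime fields}, arXiv:2609.33327.

\bibitem{Lewko} M. Lewko, \emph{A Szemer\'edi--Trotter theorem in arbitrary fields}, arXiv:2609.27023.

\bibitem{LP} B. Lund and G. Petridis, \emph{Bisectors and pinned distances}, Discrete Comput. Geom. 64 (2020), 995--1012.

\bibitem{LSZ} B. Lund, A. Sheffer and F. de Zeeuw, \emph{Bisector energy and few distinct distances}, Discrete Comput. Geom. 56 (2016), 337--356.

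\bibitem{MX} C. Miao and R. Xie, \emph{The Szemer\'edi--Trotter estimate in finite field with its applications}, arXiv:2609.35190.

\bibitem{MP} B. Murphy and G. Petridis, \emph{An example related to the Erd\H{o}s--Falconer question over arbitrary finite fields}, Bull. Hellenic Math. Soc. 63 (2019), 38--39.

\bibitem{MPPRS} B. Murphy, G. Petridis, T. Pham, M. Rudnev and S. Stevens, \emph{On the pinned distances problem in positive characteristic}, J. London Math. Soc. 105 (2022), 469--499; arXiv:2003.00510.

\bibitem{PRRW} G. Petridis, O. Roche-Newton, M. Rudnev and A. Warren, \emph{An energy bound in the affine group}, arXiv:1911.03401.

\bibitem{PSTX} T. Pham, C.-Y. Shen, D. T. Tran and B. Xue, \emph{Quadratic distances in even dimensions over prime fields} (also circulated as \emph{Distance conjectures via incidence theorems}), arXiv:2610.01795.

\bibitem{PSX} T. Pham, C.-Y. Shen and B. Xue, \emph{On Erd\H{o}s--Falconer distance problem in even dimensions}, arXiv:2607.17324.

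\bibitem{Quilodran} R. Quilodr\'an, \emph{The joints problem in $\R^n$}, SIAM J. Discrete Math. 23 (2010), 2211--2213.

\bibitem{Rudnev} M. Rudnev, \emph{On the number of incidences between points and planes in three dimensions}, Combinatorica 38 (2018), 219--254.

\bibitem{SdZ} S. Stevens and F. de Zeeuw, \emph{An improved point-line incidence bound over arbitrary fields}, Bull. London Math. Soc. 49 (2017), 842--858.

\bibitem{ST} E. Szemer\'edi and W. T. Trotter, \emph{Extremal problems in discrete geometry}, Combinatorica 3 (1983), 381--392.

\end{thebibliography}

\end{document}
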